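# Enveloping spaces without conformal flatness or simple connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smaï proved that a simply connected, conformally flat, globally hyperbolic spacetime embeds, together with all its conformally flat Cauchy extensions, in an enveloping space. We construct an enveloping space for every real-analytic globally hyperbolic conformal spacetime of dimension $n\ge3$, of arbitrary topology. Its Cauchy horizon cannot be enlarged in any analytic extension. We also prove that every conformal immersion into a maximal analytic spacetime extends to every analytic Cauchy extension of its domain. The same holds for local isometries of smooth Einstein spacetimes. Finally, for $n\ge5$, we show that one clause of Smaï's theorem, the conformal flatness of the base, fails without simple connectivity.

## 1. Introduction

A *spacetime* is a connected, Hausdorff, second countable manifold of dimension $n\ge3$ with a time-oriented Lorentzian conformal structure. A *conformal map* is a conformal local diffeomorphism preserving time orientation. It need not be injective. We abbreviate "globally hyperbolic" to GH, and work in one of two categories.

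* $\mathcal A$: real-analytic spacetimes, with conformal maps as morphisms.
* $\mathcal E_\Lambda$: spacetimes with a smooth metric satisfying $\mathrm{Ric}=\Lambda g$, with time-orientation preserving local isometries as morphisms.

An *extension* of $M$ is an object of the same category containing $M$ as an open subset. For $M$ GH, it is a *Cauchy extension* if each of its inextendible causal curves meets $M$ in a nonempty interval. Equivalently, some (and then every) Cauchy hypersurface of $M$ is Cauchy in the extension. A GH spacetime is *maximal* if it has no proper Cauchy extension.

Conformally flat spacetimes are analytic, by Liouville's theorem. Their analytic extensions are conformally flat, by analyticity of the Weyl and Cotton tensors. For them, the notions above in $\mathcal A$ are therefore those of [R, S1].

### Previous results

Choquet-Bruhat and Geroch [CG] proved existence and uniqueness of the maximal Cauchy extension of a vacuum spacetime. Rossi Salvemini [R] proved the same for conformally flat spacetimes and stated it for "rigid categories" of metrics. She left the general conformal case open.

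Smaï [S1, Theorem 1] considered a GH spacetime $M$ that is **conformally flat and simply connected** (or developable). She constructed a conformally flat spacetime $E(M)$, trivially fibred by timelike lines over a conformally flat Riemannian manifold diffeomorphic to a Cauchy hypersurface. It contains all Cauchy extensions of $M$ as causally convex open sets. She deduced that, for conformally flat spacetimes, maximal extension respects causally convex inclusions and universal covers. The later papers [S2, S3] use this construction under the same hypotheses, and I know of no version that removes either of them.

For vacuum spacetimes, Chruściel [C1, Proposition 2.4] proved the analogue of the inclusion theorem for embedded achronal hypersurfaces. Local uniqueness of boundary extensions is studied in [C2, Sb2], and maximal conformal boundaries in [C2].

### New results

Let $N,N'$ be extensions of a spacetime $\hat M$. We say that $N'$ *dominates* $N$, and write $N\preceq N'$, if every timelike curve $[0,1)\to\hat M$ with an endpoint in $N$ also has an endpoint in $N'$. No causality condition is imposed on $N$ or $N'$.

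**Theorem A.** *Let $M\in\mathcal A$ be GH, with spacelike Cauchy hypersurface $S$. Then $M$ has a unique maximal Cauchy extension $\hat M$, and $\hat M$ has an extension $E$ with the following properties.*

1. *There is a diffeomorphism $E\cong S\times\mathbb R$ under which $S=S\times\{0\}$ and $\partial_t$ is future timelike.*
2. *Every Cauchy extension of $M$ embeds in $E$, by a map fixing $M$, as a causally convex open set. The Cauchy development of $S$ in $E$ is $\hat M$.*
3. *Every extension $N$ of $\hat M$ with $E\preceq N$ satisfies $N\preceq E$.*

*One can choose $E$ to dominate any given extension of $\hat M$. If $M$ is conformally flat, so is $E$.*

Properties 1 and 2 alone hold for $E=\hat M$. Property 3 says that the Cauchy horizon $\partial\hat M\subset E$ cannot be enlarged. It forces $E\ne\hat M$ whenever $\hat M$ has any proper extension. Smaï's space has property 3 (Proposition 8). I do not claim that $E$ is unique.

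The proof rests on the following extension theorem.

**Theorem B.** *In $\mathcal A$ or $\mathcal E_\Lambda$, let $X$ be maximal and let $W$ be a Cauchy extension of $U$. Then every morphism $f:U\to X$ extends uniquely to a morphism $W\to X$.*

Here $f$ need not be injective, and the image of a Cauchy hypersurface need not be achronal.

**Corollary C.** *In $\mathcal A$ or $\mathcal E_\Lambda$, let $f:U\to V$ be a morphism of GH spacetimes.*

* *(a) It extends uniquely to a morphism $\hat f:\hat U\to\hat V$ of the maximal Cauchy extensions.*
* *(b) If $f$ is an embedding with causally convex image, so is $\hat f$.*
* *(c) If $f$ is a covering, so is $\hat f$.*
* *(d) For each complete future timelike vector field $T$ on $\hat V$, there is an extension $E$ of $\hat U$ with properties 1 and 2, and a morphism $E\to\hat V$ extending $f$ that maps each fibre bijectively onto an orbit of $T$.*

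Smaï's Theorem 1 is the case of (d) in which $f$ is a developing map, $V=\widetilde{\mathrm{Ein}}=\mathbb S^{n-1}\times\mathbb R$ and $T=\partial_t$. The base is then conformally flat because it immerses in $\mathbb S^{n-1}$. This is the only clause of her theorem missing from Theorem A, and it cannot be kept.

**Theorem D.** *For every $n\ge5$ there is an oriented, conformally flat, GH spacetime of dimension $n$ whose Cauchy hypersurface admits no conformally flat Riemannian metric.*

Analyticity cannot be weakened to smoothness in Theorem A. Let $M$ be the slab $|t|<1$ in Minkowski space. One Cauchy extension is Minkowski space itself. Another is a small perturbation of it, compactly supported in $t\ge1$, that is not conformally flat on any neighbourhood of $(1,0)$. Embeddings of the two in a common spacetime that agree on $M$ would agree at $(1,0)$, which is impossible.

## 2. Preliminaries

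### Causality

We use the following standard facts [O, Chapter 14]. Let $W$ be GH with spacelike Cauchy hypersurface $S$. The causal relation is closed. The set $J^-(C)\cap J^+(S)$ is compact for compact $C$. A causal curve contained in a compact set has endpoints. The first two facts give:

$(*)$ If $Z\subset J^+(S)$ is closed and $O$ is an open set containing $J^-(p)\cap Z$, then $J^-(r)\cap Z\subset O$ for all $r$ near $p$.

By [BS], $W$ has a *Cauchy temporal function*. This is a smooth function with timelike gradient that increases from $-\infty$ to $+\infty$ along each inextendible future causal curve.

In any spacetime $N$, the Cauchy development $D(\Sigma)$ of an acausal spacelike hypersurface $\Sigma$ is open and GH. We also have:

$(**)$ If $\Sigma$ is moreover a Cauchy hypersurface of an open set $W\subset N$, then $W$ is causally convex in $N$, and $D(\Sigma)$ is a Cauchy extension of $W$.

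Indeed, each maximal interval that an inextendible causal curve spends in $W$ contains a point of $\Sigma$, so there is at most one such interval.

### The Cartan connection

Let $G=\mathrm{PO}(2,n)$ and let $P\subset G$ be the stabiliser of a null line. A spacetime $N$ carries a canonical principal $P$-bundle $\mathcal G_N$ with a $\mathfrak g$-valued Cartan connection $\omega$ [ČS, §1.6]. The form $\omega$ is a parallelism. At each point of $\mathcal G_N$ it identifies the tangent space of $N$ conformally with $\mathfrak g/\mathfrak p$. These data are analytic if $N$ is.

A conformal map $f$ lifts to a bundle map $f_\#$ preserving $\omega$. This lift intertwines the flows of the vector fields $\omega^{-1}(\xi)$, $\xi\in\mathfrak g$. Hence conformal maps between analytic spacetimes are analytic. We also obtain **rigidity**: two conformal maps on a connected domain that agree on a nonempty open set are equal.

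### Extension at a boundary point

The next two lemmas use the b-boundary method of Schmidt, developed for Cartan geometries by Frances [F]. They are variants of the local uniqueness results of [C2, Sb2].

**Lemma 1.** *Let $b:[0,1)\to\mathcal G_N$ be smooth, with $\omega(b')$ bounded. If its projection $\beta$ is causal and has an endpoint, then $b$ has an endpoint.*

*Proof.* Take a section $\sigma$ near the endpoint of $\beta$. Write $b=\sigma(\beta)a$ with $a(t)\in P$, and put $\eta=(\sigma^*\omega)(\beta')$. A causal curve has finite Riemannian length near an endpoint, so $\eta$ is integrable. Solve $g^{-1}g'=\eta$ in $G$. Then
$$(ga)^{-1}(ga)'=\mathrm{Ad}(a^{-1})\eta+a^{-1}a'=\omega(b').$$
Both $g$ and $ga$ have finite length for a left-invariant metric, so both converge. Hence $a$ converges in the closed subgroup $P$. ∎

Let $\Omega$ be open and $z\in\partial\Omega$. We call $\Omega$ *past near $z$* if $z$ has a neighbourhood $O$ such that every past-directed timelike curve in $O$ starting in $\Omega$ stays in $\Omega$. Then $I^-_O(z)\subset\Omega$.

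A *box* at $z$ is a chart $Q=(-a,a)\times B\subset O$ centred at $z$, where $B$ is a ball, $\partial_t$ is future timelike, and $(-a,-a/2]\times B\subset\Omega$. There are arbitrarily small boxes, with any given smooth timelike curve through $z$ as axis. The set $\Omega\cap Q$ meets each vertical line in an initial segment, so it is contractible.

**Lemma 2.** *Let $\Omega$ be past near $z$ and let $f:\Omega\to N$ be conformal. Suppose $f$ has a limit at $z$ along the past half of one smooth timelike curve through $z$. Then there is a diffeomorphism $F$ from a neighbourhood of $z$ onto an open subset of $N$ that agrees with $f$ wherever both are defined. If both spacetimes are analytic, $F$ can be chosen conformal.*

*Proof.* Take a box $Q$ with that curve as axis, and a section $s$ of the Cartan bundle over $Q$. For $y\in B$ consider the ordinary differential equation in $\mathcal G_N$
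$$\omega(\partial_t\Psi(t,y))=\omega(\partial_ts(t,y)),\qquad \Psi(-a/2,y)=f_\#s(-a/2,y).$$
As long as $(t,y)\in\Omega$, its solution is $f_\#s$. By Lemma 1 the solution for $y=0$ continues beyond $t=0$. So $\Psi$ is defined and smooth on some $(-a/2,\varepsilon)\times B'$, where $B'$ is a smaller ball. Let $F$ be its projection to $N$.

The identity $\Psi^*\omega=s^*\omega$ holds on $\Omega$, hence at $z$. Reducing it modulo $\mathfrak p$ shows that $dF_z$ is invertible. This proves the first assertion.

In particular $f$ has a limit at $z$, so the axis can now be chosen freely. In the analytic case choose $Q$ and $s$ analytic. Then $F$ is analytic and conformal on a nonempty open set, so it is conformal near $z$. ∎

**Lemma 3.** *In Lemma 2, suppose that $f$ is a morphism of $\mathcal A$ or $\mathcal E_\Lambda$. Suppose also that $\Omega\supset\{h<h(z)\}$ near $z$, for a smooth function $h$ with timelike gradient. Then $F$ can be chosen to be a morphism.*

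*Proof.* Only $\mathcal E_\Lambda$ remains. The Einstein metrics $g$ and $F^*g_N$ agree on $\{h\le h(z)\}$ near $z$. They therefore induce the same Cauchy data on $\Sigma=\{h=h(z)\}$.

By local uniqueness for the Einstein equations [CG; Ri, Chapter 14], there is an isometry $\chi$ from $g$ to $F^*g_N$ near $z$ that fixes $\Sigma$ pointwise and preserves its future unit normal. Following normal geodesics shows that $\chi$ is the identity on $\{h<h(z)\}$ near $z$. So $F\circ\chi$ is a morphism, and by rigidity it equals $f$ on $\Omega\cap Q$ for a small box $Q$. ∎

The time duals of these lemmas also hold.

## 3. Proof of Theorem B

Steps 1 and 3 follow the scheme of [CG] and [Sb1], where the map is known in advance to be injective. Step 2 is the new ingredient.

Uniqueness follows from rigidity. Let $S$ be a spacelike Cauchy hypersurface of $U$. Consider the causally convex open sets of $W$ that contain $U$ and to which $f$ extends. Any two have connected intersection, since each point of the intersection is joined to $S$ by a causal curve lying in both. So the extensions agree.

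The union $\Omega$ of these sets is causally convex, because a point causally between $x,y\in\Omega$ lies causally between $S$ and one of $x,y$. Thus $\Omega$ is the largest such set.

Suppose $\Omega\ne W$. Reversing time if necessary, we may assume that
$$Z=J^+(S)\setminus\Omega\neq\emptyset .$$
The set $Z$ is closed, lies in $I^+(S)$, and satisfies $J^+(Z)=Z$. So $\Omega$ is past near each $z\in\partial Z$, and $I^-(z)\cap J^+(S)\subset\Omega$.

Let $\tau$ be a Cauchy temporal function on $X$, and put $u=\tau\circ f$ on $\Omega$. This function increases along future causal curves.

Call $p\in\partial Z$ *exposed* if $J^-(p)\cap Z=\{p\}$ and, near $p$, $\Omega\supset\{h<h(p)\}$ for some $h$ with timelike gradient.

**Claim.** *If $r\in I^+(Z)$, then $I^-(r)$ contains an exposed point.*

Let $h$ be a Cauchy temporal function of the GH spacetime $I^-(r)$. A minimising sequence $z_j$ for $h$ on $Z\cap I^-(r)$ has a subsequence converging to some $p\in Z\cap J^-(r)$.

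Suppose $p\notin I^-(r)$. Then $h\to+\infty$ along a timelike curve ending at $p$. Each point of that curve lies in the past of $z_j$ for large $j$, so $h(z_j)\to+\infty$, which is absurd. Hence $h$ attains its minimum on $Z\cap I^-(r)$ at $p$, and $p$ is exposed.

### Step 1. For every $z\in\partial Z$, $u(x)\to+\infty$ as $x\to z$ in $\Omega$.

Let $Y$ be the set of $z\in\partial Z$ such that $u$ is bounded above on $I^-(z)\cap J^+(S)$. The assertion holds for $z\notin Y$: if $x\in I^-(z)\cap J^+(S)$, then $I^+(x)$ is a neighbourhood of $z$, and $u>u(x)$ on $I^+(x)\cap\Omega$. So we must show that $Y=\emptyset$.

Let $z\in Y$. The image under $f$ of a timelike curve ending at $z$ has $\tau$ bounded above, so it has an endpoint. By Lemma 2, $u$ is bounded on $\Omega$ near $z$. By monotonicity of $u$, all points of $\partial Z$ near $z$ then lie in $Y$. Hence $\partial Z\setminus Y$ is closed.

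By the definition of $Y$, this closed set does not meet $J^-(z)$. By $(*)$ it does not meet $J^-(r)$ for some $r\in I^+(z)$. The Claim now gives an exposed point $p\in Y$.

By Lemma 3, $f$ extends to a morphism on $\Omega\cup Q$, where $Q$ is a neighbourhood of $p$. By $(*)$ choose $r'\in I^+(p)$ with $J^-(r')\cap Z\subset Q$. The set
$$\Omega\cup\big(I^-(r')\cap I^+(S)\big)$$
is open, causally convex, contained in $\Omega\cup Q$, and contains $p$. This contradicts the maximality of $\Omega$.

### Step 2. An exposed point $p$ has a neighbourhood $O$ such that $f$ is injective on $O\cap\Omega$.

Put $K=(J^-(p)\cap J^+(S))\setminus\{p\}\subset\Omega$. By Step 1, a sequence in $K$ tends to $p$ if and only if $u\to+\infty$ along it. The sublevel sets of $u|_K$ are thus compact. Hence
$$m(y)=\#\big(K\cap f^{-1}(y)\big)$$
is finite for every $y\in X$.

*Lifting curves.* Fix $r\in I^+(p)$, and fix $c$ greater than the maximum of $u$ on $J^-(r)\cap S$. Let $x\in\Omega\cap J^-(r)\cap J^+(S)$. Then every past-directed causal curve $[0,1]\to\{\tau\ge c\}$ starting at $f(x)$ has a unique lift starting at $x$.

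Indeed, a partial lift cannot reach $S$, by the choice of $c$. It therefore stays in the compact set $J^-(x)\cap J^+(S)\subset\Omega$, and can be continued. Lifts of one curve that start at different points end at different points.

*Counting sheets.* Let $K^\circ=I^-(p)\cap I^+(S)\cap\{u>c\}$, an open subset of $W$ contained in $K$. Lifting a timelike curve gives:

$$\text{if } y'\in I^-(y) \text{ and } \tau(y')>c, \text{ then } y' \text{ has at least } m(y) \text{ preimages in } K^\circ. \tag{1}$$

Let $k\ge1$ be the minimum of $m\circ f$ on $K^\circ$, attained at $x_0$. By (1),
$$m\circ f\le k\quad\text{on }K\cap I^+(x_0). \tag{2}$$
If $x\in I^+(x_0)\cap I^-(p)$, then $f(x)$ has exactly $k$ preimages in $K^\circ$. The upper bound is (2). For the lower bound, apply (1) with $y=f(x')$, where $x'\in I^+(x)\cap I^-(p)$.

Take a box $Q\subset I^+(x_0)$ at $p$ for the set $I^-(p)$, and put $\Delta=Q\cap I^-(p)$. The projection
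$$\{(x,x')\in\Delta\times K^\circ: f(x)=f(x')\}\longrightarrow\Delta$$
is a local homeomorphism of Hausdorff spaces whose fibres all have $k$ points. It is therefore a covering, and it is trivial because $\Delta$ is contractible. We obtain conformal maps
$$g_1=\mathrm{id},\ g_2,\dots,g_k:\Delta\to K^\circ,\qquad f\circ g_i=f,$$
no two of which agree at any point.

*The sheets form a group.* Since $u\circ g_i=u$, we have $g_i(x)\to p$ as $x\to p$. So $g_i\circ g_j$ is defined on the connected set $Q'\cap I^-(p)$, for a smaller box $Q'$. There it is a section of the covering, and hence equals some $g_l$.

If $g_i\circ g_j=g_{i'}\circ g_j$, then $g_i$ and $g_{i'}$ agree at a point, so $i=i'$. The germs at $p$ of the $g_i$ thus form a finite monoid with right cancellation. This is a group $H$ of order $k$.

*The group has a fixed point.* By Lemma 2, each $g\in H$ has a smooth extension $\bar g$ that is a local diffeomorphism fixing $p$. Put $L_g=d\bar g_p=\lim_{x\to p}dg_x$. Then $g\mapsto L_g$ is a representation of $H$ preserving the past timelike cone. Averaging gives a past timelike vector $v$ fixed by every $L_g$.

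We now use Bochner's linearisation. In a chart centred at $p$, put
$$\varphi=\frac1k\sum_{g\in H}L_g^{-1}\circ\bar g .$$
Then $d\varphi_p=\mathrm{id}$, and $\varphi\circ g=L_g\circ\varphi$ on $I^-(p)$ near $p$. For small $s>0$ the point $\varphi^{-1}(sv)$ lies in $I^-(p)$, so it is fixed by every $g_i$. As no two $g_i$ agree at a point, $k=1$.

*Injectivity near $p$.* Choose $b>c$ so large that the compact set $A=K\cap\{u=b\}$ lies in $I^+(x_0)$. By (2), $f$ is injective on $A$. Being a local homeomorphism, it is injective on a neighbourhood $A'$ of $A$.

Suppose that points $x_j\ne x_j'$ of $\Omega$ both tend to $p$, with $f(x_j)=f(x_j')$. By Step 1, $u(x_j)>b$ for large $j$. Take a past-directed timelike curve from $f(x_j)$ to $\{\tau=b\}$, and lift it from $x_j$ and from $x_j'$. The lifts end at points $a_j\neq a_j'$ with the same image and with $u=b$.

These points lie in the compact set $J^-(r)\cap J^+(S)$. Their accumulation points lie in $J^-(p)$, and differ from $p$ by Step 1. So they accumulate only on $A$. For large $j$ both $a_j$ and $a'_j$ lie in $A'$, a contradiction.

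### Step 3. Gluing.

Take an exposed point $p$ and an open set $O\subset I^+(S)$ as in Step 2. By $(*)$ choose $r\in I^+(p)$ with $J^-(r)\cap Z\subset O$, and put $V=O\cap I^-(r)$.

Glue $V$ to $X$ along the embedding $f|_{V\cap\Omega}$. By Step 1 the graph of this embedding is closed in $V\times X$, so the resulting manifold $X'$ is Hausdorff. Moreover
$$X'\setminus X=Z\cap I^-(r)\ni p .$$

Let $\beta$ be an inextendible future causal curve of $X'$. Since $J^+(Z)=Z$, once $\beta$ enters the closed set $X'\setminus X$ it stays there. It cannot lie entirely in that set. If it did, it would be a causal curve of $W$ in the compact set $Z\cap J^-(r)$, and would have a past endpoint in $Z\cap I^-(r)\subset V$.

Thus $\beta$ meets $X$ in a nonempty interval. So $X'$ is connected and is a proper Cauchy extension of $X$ in the same category. This contradicts the maximality of $X$, and proves Theorem B. ∎

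## 4. Maximal extensions and Corollary C

The next lemma is Smaï's pull-back construction, with an arbitrary target.

**Lemma 4.** *Let $W$ be GH with spacelike Cauchy hypersurface $S$, and let $f:W\to N$ be a morphism. Let $T$ be a smooth complete future timelike vector field on $N$, with flow $\phi$. Then*
$$\Phi:S\times\mathbb R\to N,\qquad \Phi(s,t)=\phi_t(f(s)),$$
*is a local diffeomorphism. Let $E(f,T)$ be $S\times\mathbb R$ with the pulled-back structure. There is an embedding $i:W\to E(f,T)$ with $i(s)=(s,0)$ and $\Phi\circ i=f$, which carries $f^*T$ to $\partial_t$. Its image is causally convex, and equals $D(S\times\{0\})$ if $W$ is maximal.*

*Proof.* The map $\Phi$ is a local diffeomorphism because $T$ is transverse to the spacelike immersion $f|_S$. Each orbit of $f^*T$ meets $S$ exactly once. So the flow of $f^*T$ gives a diffeomorphism from an open subset of $S\times\mathbb R$ onto $W$. Let $i$ be its inverse.

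A future causal curve can cross the spacelike hypersurface $t=0$ only in the direction of increasing $t$. That hypersurface is therefore acausal, and $(**)$ applies. ∎

**Existence of $\hat M$.** Order the isomorphism classes of Cauchy extensions of $M$ by embeddings fixing $M$. Such embeddings are unique, by rigidity.

The union of a chain is a connected Hausdorff manifold with a conformal structure. It is second countable by Geroch's argument [Ge]: the parallelism $\omega$ makes each component of its Cartan bundle a connected Riemannian manifold. An inextendible causal curve of the union meets some member of the chain, and so meets $S$. It does so only once, because a compact arc lies in a single member. Zorn's lemma now gives a maximal Cauchy extension $\hat M$.

**Universality and uniqueness.** Let $W$ be any Cauchy extension of $M$. By Theorem B, the inclusion $M\to\hat M$ extends to $f:W\to\hat M$. In Lemma 4 the map $\Phi$ is then bijective, because $S$ is Cauchy in $\hat M$. So $f$ is an embedding with causally convex image, and it is onto if $W$ is maximal.

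From now on, an *enveloping space* is an extension of $\hat M$ with property 1. In such a space $S$ is acausal, as in Lemma 4. By $(**)$ and universality, **every enveloping space has property 2**.

**Proof of Corollary C.** Part (a) is Theorem B with $X=\hat V$. For (d), take $E=E(\hat f,T)$.

For (b), let $\Sigma$ be a spacelike Cauchy hypersurface of $U$. Since $f(U)$ is causally convex in $\hat V$, the hypersurface $f(\Sigma)$ is acausal in $\hat V$. So the map $\Phi$ of Lemma 4 is injective, and hence so is $\hat f$. Its image is causally convex by $(**)$.

For (c), note that the inclusion of a GH spacetime in a Cauchy extension is a homotopy equivalence. So $f$ extends to a covering $U'\to\hat V$. Here $U'$ is a Cauchy extension of $U$, and we regard it as a subset of $\hat U$. The map $\hat f$ lifts to a morphism $\hat U\to U'\subset\hat U$ that is the identity on $U$. By rigidity this morphism is the identity, so $U'=\hat U$. ∎

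## 5. Proof of Theorem A

We work in $\mathcal A$. It remains to find an enveloping space with property 3 that dominates a given extension.

For an enveloping space $E$, let $\overline M_E$ be the closure of $\hat M$ in $E$, and put $H_E=\overline M_E\setminus\hat M$. Let $z\in H_E$ with $t(z)>0$. By causal convexity, $\hat M$ is past near $z$, and $I^+(z)$ is disjoint from $\overline M_E$. The time duals hold if $t(z)<0$. Lemma 2, applied to the identity of $\hat M$, gives:

**Criterion.** *Let $N$ be an extension of $\hat M$. Suppose that through each $z\in H_E$ there passes a smooth timelike curve whose half in $\hat M$, directed towards $z$, has an endpoint in $N$. Then the identity of $\hat M$ extends conformally into $N$ near each $z\in H_E$. In particular $E\preceq N$.*

**Lemma 5.** *Every extension $N$ of $\hat M$ is dominated by an enveloping space.*

*Proof.* Apply Lemma 4 to the inclusion $\hat M\to N$ and any $T$. This gives an enveloping space $i:\hat M\to E$. Let $\gamma$ be a timelike curve in $\hat M$, say future-directed, with endpoint $z\in N\setminus\hat M$. Let $O$ be a geodesically convex neighbourhood of $z$ for some metric in the conformal class. We may assume that $\gamma$ lies in $O$. Let $x$ be its initial point and $y$ a later point on it.

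Any two timelike curves in $O$ from $x$ to $y$ are homotopic through such curves: replace longer and longer initial arcs by geodesics. Along such a homotopy, the condition of lying in $\hat M$ is open. It is also closed, because the curves satisfying it lie in the compact set $J^+_{\hat M}(x)\cap J^-_{\hat M}(y)$. Hence $I^+_O(x)\cap I^-_O(y)\subset\hat M$. Letting $y\to z$ gives
$$\Omega:=I^+_O(x)\cap I^-_O(z)\subset\hat M.$$

The set $\Omega$ is past near $z$ and contains a final part of $\gamma$. The map $i$ sends the part of the $T$-orbit just before $z$ to a bounded vertical segment, which has an endpoint. By Lemma 2, $i|_\Omega$ has a limit at $z$. So $i\circ\gamma$ has an endpoint. ∎

**Lemma 6.** *Let $E\preceq E'$ be enveloping spaces. The identity of $\hat M$ extends to a conformal map $\theta$ from a neighbourhood of $\overline M_E$ in $E$ into $E'$. This map restricts to an open topological embedding $\overline M_E\to\overline M_{E'}$.*

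*Proof.* The Criterion gives local conformal extensions. By rigidity their germs agree at points of $\overline M_E$. They thus form a section, over this closed set, of the sheaf of conformal maps into $E'$. A section of a sheaf over a closed subset of a paracompact space extends to a neighbourhood [Go, II.3.3]. This gives $\theta$.

Let $z\in H_E$. Then $w=\theta(z)$ lies in $H_{E'}$, since a sequence of $\hat M$ tending to $z$ has no limit in $\hat M$. Let $\psi$ be the local inverse of $\theta$ with $\psi(w)=z$, defined on a box $Q'$ at $w$. By rigidity, $\psi$ is the identity on the connected set $Q'\cap\hat M$.

Hence $\psi(Q'\cap\overline M_{E'})\subset\overline M_E$, which proves openness. It also follows that every sequence of $\hat M$ tending to $w$ in $E'$ tends to $z$ in $E$, which proves injectivity. ∎

**Lemma 7.** *Every sequence $E_0\preceq E_1\preceq\cdots$ of enveloping spaces is dominated by a single enveloping space.*

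*Proof.* Let $\theta_j$ be the map of Lemma 6 from $E_j$ to $E_{j+1}$. Through these maps, the spaces $\overline M_{E_j}$ form an increasing sequence, each open in the next. Their union $\overline M_\infty$ is Hausdorff, locally compact and second countable.

Choose a proper continuous function $\rho:\overline M_\infty\to[0,\infty)$, and put
$$A_j=\rho^{-1}[j,j+1],\qquad C_j=A_j\cap A_{j+1}.$$
After passing to a subsequence of the $E_j$, we may assume $A_j\subset\overline M_{E_j}$.

Choose relatively compact open sets $O_j\supset C_j$ in $E_j$ such that $\theta_j$ is defined and injective on $\overline{O_j}$. Since $C_{j-1}\cap C_j=\emptyset$, we can also arrange that
$$\theta_{j-1}(O_{j-1})\cap O_j=\emptyset. \tag{3}$$

The graph of $\theta_j$ over $\partial O_j$ is compact. It is disjoint from $A_j\times A_{j+1}$, because $x\in A_j$ and $\theta_j(x)\in A_{j+1}$ imply $x\in C_j$. So there are open sets $V_j\supset A_j$ in $E_j$ such that, for each $j$, this graph is disjoint from $V_j\times V_{j+1}$. (Each $V_j$ is subject to at most two conditions.)

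Identify $x\in V_j\cap O_j$ with $\theta_j(x)$ whenever $\theta_j(x)\in V_{j+1}$. By (3), no point is involved in two identifications. Each gluing map has closed graph in $V_j\times V_{j+1}$. The quotient $N$ of $\bigsqcup V_j$ is therefore a Hausdorff, second countable, analytic conformal manifold.

The inclusions $A_j\subset V_j$ combine into a continuous injection $\overline M_\infty\to N$. On $\hat M$ this map locally coincides with an inclusion into some $V_j$, because $\theta_j$ is the identity on $\hat M$. So the component of $N$ containing the image is an extension of $\hat M$ that dominates every $E_j$. Now apply Lemma 5. ∎

**End of the proof.** Let $\mathcal T$ be the second countable space of pairs $(b,\xi)$, where $b\in\mathcal G_{\hat M}$ and $\xi\in\mathfrak g$ is timelike modulo $\mathfrak p$. In an enveloping space $E$, the forward orbit of $b$ under $\omega^{-1}(\xi)$ projects to a timelike curve. Let $L(E)\subset\mathcal T$ be the set of pairs for which this curve leaves $\hat M$.

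Immediately after leaving $\hat M$, such a curve lies in the open set $E\setminus\overline M_E$. So $L(E)$ is open. Moreover
$$E\preceq E'\iff L(E)\subset L(E'). \tag{4}$$
The forward implication follows from Lemma 1. The converse follows from the Criterion, because each point of $H_E$ is the first exit point of such a curve.

Let $B_1,B_2,\dots$ be a countable base of $\mathcal T$. By Lemma 5, choose an enveloping space $E_0$ dominating the given extension. Inductively, let $E_j$ be an enveloping space with $E_{j-1}\preceq E_j$ and $B_j\subset L(E_j)$, if one exists. Otherwise put $E_j=E_{j-1}$. By Lemma 7, some enveloping space $E$ dominates all the $E_j$.

Suppose $E\preceq N$. By Lemma 5, $N\preceq E'$ for an enveloping space $E'$. If $B_j\subset L(E')$, then $E'$ was an admissible choice at stage $j$, so $B_j\subset L(E_j)\subset L(E)$. Since $L(E')$ is open, this gives $L(E')\subset L(E)$. By (4), $N\preceq E'\preceq E$, which is property 3.

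Finally, conformal flatness passes from $M$ to $E$ by analyticity. This proves Theorem A. ∎

**Proposition 8.** *(i) If $\hat M$ has a proper extension, then $E\ne\hat M$ in Theorem A. (ii) If $M$ is conformally flat and developable, Smaï's space $E(M)$ dominates every extension of $\hat M$. In particular it has property 3.*

*Proof.* (i) In a proper extension $N$, take $z\in\partial\hat M$ and $x\in I^-(z)$. If $x\in\hat M$, a timelike curve from $x$ to $z$ leaves $\hat M$. Otherwise, a timelike curve from a point of $\hat M\cap I^+(x)$ to $x$ does. So $\hat M$ does not dominate $N$, and hence does not have property 3.

(ii) By Lemma 5 it suffices to dominate an enveloping space $E'$. This space is conformally flat and deformation retracts onto $S$, so the developing map extends to $\mathrm{dev}:E'\to\widetilde{\mathrm{Ein}}$. For $z\in H_{E'}$, take a short arc of the orbit of $\mathrm{dev}^*\partial_t$ through $z$. Its half in $\hat M$ is a bounded vertical segment of $E(M)=E(\mathrm{dev}|_{\hat M},\partial_t)$. The Criterion applies. ∎

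## 6. Proof of Theorem D

Let $n\ge5$, and let $\tilde G$ be the identity component of the conformal group of $\widetilde{\mathrm{Ein}}=\mathbb S^{n-1}\times\mathbb R$. Its Lie algebra is $\mathfrak{so}(2,n)$, and it contains $\mathrm{SO}(n)$. Put $w_0=\mathrm{diag}(-1,-1,1,\dots,1)\in\mathrm{SO}(n)$. The Möbius group of $\mathbb S^{n-1}$ is $\mathrm O^+(1,n)$.

**Lemma 9.** *There are a finitely presented group $\Gamma$, an element $w\in\Gamma$ with $w^2=1$, and a homomorphism $\varrho:\Gamma\to\tilde G$ with $\varrho(w)=w_0$, such that every homomorphism $\Gamma\to\mathrm O^+(1,n)$ kills $w$.*

*Proof.* The nilradical of a minimal parabolic subalgebra of $\mathfrak{so}(2,n)$ is not abelian. It therefore contains elements $A,B,C$ with $[A,B]=C\ne0$ and $[A,C]=[B,C]=0$. By the Jacobson–Morozov theorem, each of them is conjugate under $\tilde G$ to all its positive multiples.

Put $\ell=\prod_{j=1}^{n+1}(2^j-1)$. The normal closure of $\exp(\ell^2C)$ contains every one-parameter group $\exp(\mathbb R\,\mathrm{Ad}_gC)$. Since $\mathfrak{so}(2,n)$ is simple, this normal closure is $\tilde G$. So we can write
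$$w_0=\prod_{i=1}^q\gamma_i\exp(\epsilon_i\ell^2C)\gamma_i^{-1},\qquad \gamma_i\in\tilde G,\ \epsilon_i=\pm1 .$$
Let $\Gamma$ have generators $a,b,c,t_a,t_b,t_c,h_1,\dots,h_q,w$ and relations
$$[a,b]=c,\qquad [a,c]=[b,c]=1,\qquad t_xxt_x^{-1}=x^2\quad(x=a,b,c),$$
$$w=\prod_i h_ic^{\epsilon_i\ell^2}h_i^{-1},\qquad w^2=1 .$$
The choices above define $\varrho$, with $a,b,c$ sent to $\exp A,\exp B,\exp C$.

Now consider the images of the generators under a homomorphism to $\mathrm O^+(1,n)$. Each of $a,b,c$ is conjugate to its square, so squaring permutes its eigenvalues. Each eigenvalue then satisfies $\lambda^{2^j}=\lambda$ for some $1\le j\le n+1$. Hence $a^\ell,b^\ell,c^\ell$ are unipotent.

A nontrivial unipotent Möbius transformation has exactly one fixed point on the sphere, and is a translation when that point is placed at infinity. Suppose $c^{\ell^2}=[a^\ell,b^\ell]$ is nontrivial. Then $a^\ell$ and $b^\ell$ fix its fixed point, because they commute with it. They are therefore translations and commute, a contradiction. So $c^{\ell^2}$ has trivial image, and so does $w$. ∎

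**A vector bundle.** Let $K$ be the presentation 2-complex of $\Gamma$. The generator $w$ and the relation $w^2=1$ form a subcomplex $\mathbb{RP}^2\subset K$.

The flat bundle over $K$ with fibre $\widetilde{\mathrm{Ein}}$ and holonomy $\varrho$ has a section, because the fibre is simply connected. The pull-back of the vertical tangent bundle by this section splits as a trivial timelike line plus an oriented spacelike bundle $\eta$ of rank $n-1$.

The element $w_0$ acts linearly on $\widetilde{\mathrm{Ein}}\cong\mathbb R^n\setminus\{0\}$. So over $\mathbb{RP}^2$ we have
$$\eta\oplus\mathbb R\cong\lambda\oplus\lambda\oplus\mathbb R^{n-2},$$
where $\lambda$ is the tautological line bundle. Thus the Stiefel–Whitney class $w_2(\eta)$ is nonzero on $\mathbb{RP}^2$.

**The hypersurface.** Realise the presentation by an oriented 4-dimensional handlebody with handles of index at most 2. Changing the framing of a 2-handle by one changes the value of the $w_2$-cocycle on that handle [GS, Chapter 5]. So we can choose the framings to give $w_2=w_2(\eta)$.

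Let $S$ be the product of the interior of this handlebody with $\mathbb R^{n-5}$. It is an open $(n-1)$-manifold homotopy equivalent to $K$. Oriented bundles of rank at least 3 over a 2-complex are classified by $w_2$, so $TS\cong\eta$.

**The spacetime.** Let $Y\to S$ be the flat $\widetilde{\mathrm{Ein}}$-bundle with holonomy $\varrho$, and let $\nu$ be its vertical tangent bundle. The flat connection gives a projection $TY\to\nu$. Consider the following condition on maps $j:S\to Y$: the composite $TS\to TY\to\nu$ is fibrewise injective with spacelike image.

This first-order differential relation is open and invariant under $\mathrm{Diff}(S)$. The section above and the isomorphism $TS\cong\eta$ give a formal solution. On an open manifold, an open $\mathrm{Diff}$-invariant relation with a formal solution has a genuine solution, by Gromov's theorem [EM, §7.2]. Let $j$ be one.

Flow $j$ along a complete vertical future timelike vector field, to obtain a map $S\times\mathbb R\to Y$. Near $S\times\{0\}$, its composites with the local flat projections $Y\to\widetilde{\mathrm{Ein}}$ are local diffeomorphisms that differ by elements of $\tilde G$. They make a neighbourhood of $S\times\{0\}$ an oriented conformally flat spacetime, in which $\partial_t$ is timelike and $S\times\{0\}$ is spacelike. As in Lemma 4, $S\times\{0\}$ is acausal. Its Cauchy development is a conformally flat GH spacetime with Cauchy hypersurface $S$.

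**The obstruction.** We use the classical developing-map obstruction (see for example [Ru]). Suppose $S$ had a conformally flat Riemannian metric. Its holonomy $\Gamma\to\mathrm O^+(1,n)$ would kill $w$, by Lemma 9. So the map $\mathbb{RP}^2\to S$ would lift to the cover of $S$ defined by the kernel of the holonomy.

The developing map is a local diffeomorphism from that cover to $\mathbb S^{n-1}$, so the cover is stably parallelisable. Then $w_2(TS)$ would vanish on $\mathbb{RP}^2$, a contradiction. ∎
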